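# Centralizers of nilpotent endomorphisms without a normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let φ be a nilpotent endomorphism of a finitely generated semisimple module over a ring R, and let m be the length of ker φ. A theorem of Drensky, Szigeti and van Wyk says that the centralizer of φ is a homomorphic image of the opposite of a subalgebra of Mat_m(R[z]). Their proof rests on a Jordan normal form theorem for semisimple modules. We replace that theorem by a length count. The resulting proof takes a few lines, gives the same subalgebra and the same homomorphism, and applies to every module of finite length. We also give short proofs of their explicit description of the centralizer, their dimension formula, their double centralizer theorem and their formula for the PI-degree. For the dimension formula and the double centralizer theorem we remove the hypothesis that R is local.

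## 1. Introduction

Rings have an identity and modules are unitary left modules. Throughout, R is a ring with centre Z, and M ≠ 0 is an R-module of finite composition length ℓ(M). We fix φ ∈ End_R(M) with φⁿ = 0 ≠ φⁿ⁻¹ and put

$$m=\ell(\ker\varphi),\qquad C=\operatorname{Cen}(\varphi)=\{\psi\in\operatorname{End}_R(M):\psi\varphi=\varphi\psi\}.$$

Let S = R[z], with z central, and let z act on M as φ. An R-linear map commutes with φ exactly when it is S-linear, so C = End_S(M).

### Previous results

The main theorem of [DSW], numbered 4.8 there, is the following.

> If M is finitely generated and semisimple, then C is a homomorphic image, as a Z-algebra, of the opposite of a Z-subalgebra of Mat_m(R[z]).

It first appeared in the preprint of Szigeti and van Wyk [SW1, Theorem 4.4]. The proofs in [SW1] and [DSW] have three stages:

1. Invoke the existence of a nilpotent Jordan normal base, which Szigeti [Sz] derived from a normal form theorem for lattices.
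2. Compute ker φ in this base, to see that there are m blocks and to obtain a surjection Sᵐ → M.
3. Lift endomorphisms along this surjection.

The later paper [SW2] recalls the theorem in the same framework, and I know of no other proof in the literature.

For local R, [DSW] also gives an explicit description of C (Theorem 4.10), a dimension formula (4.11) and a double centralizer theorem (5.3). The last two extend classical results on matrices, the dimension formula being due to Frobenius. Over a field, [DSW] determines C modulo its radical (6.1) and the PI-degree of the centralizer of any matrix (6.2).

### What is new

Stages 1 and 2 are unnecessary. Stage 3 needs only m generators, and the equality ℓ(coker φ) = ℓ(ker φ) supplies them. **Section 2 is the entire proof of the main theorem.** Its only prerequisite is the additivity of length. It uses no direct sum decomposition and no semisimplicity.

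The ingredients are standard. One is Nakayama's lemma for a nilpotent ideal. The other is the representation of endomorphisms by matrices on a generating set, which underlies stage 3 and is familiar in PI theory (see [PS]). Both are proved below where they are used.

Sections 3–5 treat the companion results listed above. Most of their statements involve Jordan block sizes, so we prove the existence of a Jordan base directly, by adapting an argument for vector spaces that Bongartz [B, Theorem 2] credits to Gabriel. Theorems 4 and 5 extend [DSW, 4.11 and 5.3] from local rings to all rings. No result of [DSW], [SW1], [SW2] or [Sz] is used.

## 2. The main theorem

For a column x = (x₁, …, x_m)ᵀ of elements of M, let ψx be the column with entries ψ(x_i). Matrices P ∈ Mat_m(S) and rows f ∈ Sᵐ multiply such columns in the usual way.

**Theorem 1.** *Let R be any ring and M any R-module of finite length.*

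*(a) M is generated over S by m elements.*

*(b) Let x be any column of m such generators. Then*

$$\mathcal A=\{P\in \operatorname{Mat}_m(S): Px=\psi x\text{ for some }\psi\in C\}$$

*is a Z-subalgebra of Mat_m(S). The rule Λ(P) = ψ defines a surjective Z-algebra homomorphism* $\Lambda:\mathcal A^{\rm op}\to C$, *with kernel {P : Px = 0}.*

*Proof.* (a) Since φM ≅ M/ker φ, we have

$$\ell(M/\varphi M)=\ell(M)-\ell(\varphi M)=m.$$

A module of length m is generated by m elements, one for each step of a composition series. Hence M = N + φM for some N = Rx₁ + ⋯ + Rx_m. Substituting this equation into itself and using φⁿ = 0 gives

$$M=N+\varphi N+\dots+\varphi^{n-1}N=Sx_1+\dots+Sx_m.$$

(b) Because the x_i generate M over S, every ψ ∈ C satisfies ψx = Px for some P, and P determines ψ. If ψx = Px and χx = Qx with ψ, χ ∈ C, and if c ∈ Z, then

$$(c\psi+\chi)x=(cP+Q)x,\qquad \psi\chi x=\psi(Qx)=Q(\psi x)=QPx.$$

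The identity matrix corresponds to the identity map. So 𝒜 is a subalgebra and Λ is a surjective homomorphism from its opposite. Finally, ψ = 0 if and only if Px = ψx = 0. ∎

A finitely generated semisimple module has finite length, so this proves the main theorem of [DSW].

**The subalgebra and the map are those of [DSW].** We have

$$P\in\mathcal A\iff \text{for every row } f\in S^m,\ \ fx=0\text{ implies }fPx=0. \tag{1}$$

Indeed, if Px = ψx, then fPx = ψ(fx). Conversely, if the condition on the right holds, then fx ↦ fPx is a well-defined S-linear map sending x to Px.

In [DSW], x is the column of first vectors of the blocks of a Jordan base X. Their algebra ℳ(X) is defined by the right side of (1), and their homomorphism by Λ(P)(fx) = fPx. Theorem 1(b) therefore contains their Theorem 4.8 in its precise form.

**Polynomial identities.** Identities pass to subalgebras and quotients. Thus C satisfies every identity of $\operatorname{Mat}_m(S)^{\rm op}$ with coefficients in Z. The Amitsur–Levitzki theorem [AL] says that r × r matrices over a commutative ring satisfy the standard identity

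$$s_{2r}=\sum_{\pi\in \operatorname{Sym}(2r)}\operatorname{sgn}(\pi)\,t_{\pi(1)}\cdots t_{\pi(2r)}=0.$$

So if R is commutative, C satisfies $s_{2m}=0$. This is [DSW, Corollary 4.9], now for all modules of finite length.

**Example.** Let R = ℤ/4, M = R² and φ(a, b) = (2b, a). Then φ⁴ = 0 and m = 1, so C is commutative. Here M is not semisimple and has no Jordan base, so the earlier proof does not apply.

## 3. The explicit form over a local ring

In Sections 3 and 4, M is also assumed semisimple. A *Jordan base* is given by elements x_i ∈ M and integers k₁ ≥ k₂ ≥ ⋯ ≥ 1 such that

$$\varphi^{k_i}x_i=0,\qquad M=\bigoplus_i\ \bigoplus_{0\le s<k_i}R\varphi^s x_i,\qquad\text{each summand being simple.} \tag{2}$$

Then M/φM ≅ ⊕ Rx_i, so there are exactly m indices i. Also k₁ = n.

**Lemma 2** (Szigeti). *A Jordan base exists.*

*Proof.* Put $K_s=\ker\varphi\cap\varphi^{s-1}M$, so that $\ker\varphi=K_1\supseteq\dots\supseteq K_{n+1}=0$. For each s, decompose a complement of $K_{s+1}$ in $K_s$ into simple modules U_i, and set k_i = s for these indices. Then $K_s=\bigoplus_{k_i\ge s}U_i$.

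The surjection $\varphi^{k_i-1}:M\to\varphi^{k_i-1}M$ splits. So it maps some simple submodule Rx_i isomorphically onto U_i, and then $\varphi^{k_i}x_i=0$.

The map $\varphi^{s-1}:\ker\varphi^s\to K_s$ has kernel $\ker\varphi^{s-1}$. For each i with k_i ≥ s, it carries $R\varphi^{k_i-s}x_i$ isomorphically onto the summand U_i of $K_s$. Hence

$$\ker\varphi^s=\ker\varphi^{s-1}\oplus\bigoplus_{k_i\ge s}R\varphi^{k_i-s}x_i .$$

These equations for s = 1, …, n give (2). ∎

Fix any Jordan base, and apply Theorem 1 to x = (x₁, …, x_m)ᵀ. Let p_e be the number of indices i with k_i = e, and let v be the number of distinct k_i.

**Theorem 3** ([DSW, 4.10 and 6.1]). *Let R be local, with radical J and residue division ring D = R/J. Let I_k be the ideal J[z] + zᵏS of S.*

*(a) We have* $C\cong(\mathcal N/\mathcal I)^{\rm op}$ *as Z-algebras, where*

$$\mathcal N=\{(p_{ij}): z^{k_i}p_{ij}\in I_{k_j}\text{ for all }i,j\},\qquad \mathcal I=\{(p_{ij}):p_{ij}\in I_{k_j}\text{ for all }i,j\}.$$

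*(b) Let 𝒰 ⊆ Mat_m(D) consist of the matrices whose (i, j) entry is zero whenever k_i < k_j. Then C has an ideal L with Lⁿ = 0 and* $C/L\cong\mathcal U^{\rm op}$. *Consequently, any product of n polynomial identities of* $\mathcal U^{\rm op}$ *is an identity of C.*

*(c) We have* $C/\operatorname{rad}C\cong\prod_{p_e>0}\operatorname{Mat}_{p_e}(D)^{\rm op}$ *and* $(\operatorname{rad}C)^{nv}=0$.

*Proof.* (a) The annihilator of a generator of a simple module is a maximal left ideal, so it equals J. By (2),

$$\textstyle\sum_j f_jx_j=0\iff f_j\in I_{k_j}\text{ for all }j.$$

Thus ker Λ = ℐ. By (1), P ∈ 𝒜 if and only if $I_{k_i}p_{ij}\subseteq I_{k_j}$ for all i, j. Since J[z] is an ideal contained in $I_{k_j}$, this says precisely that P ∈ 𝒩.

(b) The condition defining 𝒩 says that the coefficients of $p_{ij}$ in degrees below k_j − k_i lie in J. So the homomorphism P ↦ P(0) mod J maps 𝒩 onto 𝒰. Its kernel H = 𝒩 ∩ Mat_m(I₁) contains ℐ. Also Hⁿ ⊆ ℐ, because $I_1^n\subseteq I_n\subseteq I_{k_j}$ for all j. Take L = Λ(H). An identity of C/L takes its values on C in L, so a product of n such identities vanishes on C.

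(c) The algebra 𝒰 is block upper triangular, with v diagonal blocks $\operatorname{Mat}_{p_e}(D)$. Its strictly block upper triangular ideal has v-th power zero. The preimage of this ideal in C has nv-th power zero and the stated semisimple quotient, so it is the radical. ∎

## 4. Dimension and double centralizer over any ring

Now R is arbitrary again. Put T_i = Rx_i. By (2), φˢ is injective on T_i for s < k_i.

**Theorem 4.** *Every family of R-linear maps* $\theta_i:T_i\to\ker\varphi^{k_i}$ *extends uniquely to an element of C. As Z-modules,*

$$C\cong\bigoplus_{i,j=1}^m\operatorname{Hom}_R(T_i,T_j)^{\min(k_i,k_j)}. \tag{3}$$

*Proof.* An extension must satisfy ψ(φˢu) = φˢθ_i(u) for u ∈ T_i and 0 ≤ s < k_i. By (2), this formula defines an R-linear map on M. The formula also holds for s = k_i, where both sides vanish, so ψ commutes with φ.

Conversely, every ψ ∈ C maps T_i into $\ker\varphi^{k_i}$. Hence $C\cong\bigoplus_i\operatorname{Hom}_R(T_i,\ker\varphi^{k_i})$. Finally, (2) gives $\ker\varphi^{k}\cong\bigoplus_jT_j^{\min(k,k_j)}$. ∎

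If R is local, each Hom_R(T_i, T_j) is isomorphic to D = R/J as a Z-module. If moreover Z is a field and [D : Z] is finite, (3) gives [DSW, Theorem 4.11]:

$$\dim_ZC=[D:Z]\sum_{i,j}\min(k_i,k_j)=[D:Z]\,\bigl(k_1+3k_2+\dots+(2m-1)k_m\bigr).$$

The next result is [DSW, Theorem 5.3] without the hypothesis that R is local. As in that proof and in the classical one over a field, we map a longest block onto the others. Here we use one longest block for each isomorphism type of simple module.

**Theorem 5.** *For σ ∈ End_R(M), the following are equivalent.*

*(i) Cen(φ) ⊆ Cen(σ).*

*(ii) There are a finite R-generating set Y of M and a polynomial h ∈ R[z] of degree less than n such that σ(ψy) = h·ψy for all y ∈ Y and ψ ∈ C.*

*Proof.* Assume (ii). Taking ψ = 1 gives σy = hy. Hence ψσy = h·ψy = σψy for all ψ ∈ C and y ∈ Y. Since Y generates M, (i) follows.

Assume (i). For each isomorphism type among the T_i, choose one index b of that type with k_b maximal. Let B be the set of chosen indices, and put $w=\sum_{b\in B}x_b$.

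The submodule Rw of $\bigoplus_{b\in B}T_b$ projects onto each of the pairwise non-isomorphic simple modules T_b. So it has length at least |B| and is the whole sum. Therefore $Sw=\bigoplus_{b\in B}Sx_b$, which by (2) is the image of an idempotent ε ∈ C.

Now σw = σεw = εσw lies in Sw. Thus σw = hw for some h ∈ S, and we may take deg h < n. For every ψ ∈ C we get

$$\sigma\psi w=\psi\sigma w=h\cdot\psi w.$$

So σ agrees with multiplication by h on the C-stable set Cw. It remains to find a finite R-generating set of M inside Cw.

Given i, take b ∈ B with T_b ≅ T_i. Since k_b ≥ k_i, Theorem 4 gives ψ_i ∈ C that maps T_b onto T_i and kills T_j for j ≠ b. Then Rψ_iw = T_i. By (2), the set Y = {φˢψ_iw : 1 ≤ i ≤ m, 0 ≤ s < k_i} generates M over R. ∎

## 5. The PI-degree

As in [DSW], the PI-degree of an algebra over a field K is the largest r such that all its multilinear identities hold in Mat_r(K).

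**Corollary 6** ([DSW, 6.2]). *Let A be any square matrix over a field K. Let p be the largest number of equal Jordan blocks of A over the algebraic closure E of K. Then Cen(A) has PI-degree p.*

*Proof.* The centralizer is the kernel of a linear map, so forming it commutes with extension of scalars. Such an extension does not change which multilinear polynomials over K are identities of an algebra. We may therefore test identities over E.

Over E, the centralizer is the product of the centralizers of the nilpotent maps A − λ on the generalized eigenspaces. By Theorem 3(c), it has an ideal whose q-th power is zero for some q, and whose quotient is a product of matrix algebras over E, the largest being Mat_p(E). In particular, all its identities hold in Mat_p(E), so the PI-degree is at least p.

By Amitsur–Levitzki, $g=s_{2p}(t_1,\dots,t_{2p})\,t_{2p+1}$ vanishes on this quotient. Hence the product of q copies of g in disjoint variables is a multilinear identity of Cen(A). For r > p, use the usual staircase of matrix units in Mat_r(K):

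$$s_{2p}(e_{11},e_{12},e_{22},e_{23},\dots,e_{pp},e_{p,p+1})\,e_{p+1,1}=e_{11}.$$

This holds because only the displayed order of the 2p arguments has a nonzero product. So the product of q copies of g takes the value e₁₁ ≠ 0 on Mat_r(K), and the PI-degree is at most p. ∎
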